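\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Minimal algebraic groups in positive characteristic]{Minimal algebraic groups over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

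\begin{abstract}
Let $G$ be a connected linear algebraic group over a local field $k$ of positive characteristic. We prove that the topological group $G(k)$ is minimal if and only if its center is compact. We also determine when $G(k)$ is totally minimal or, equivalently, has closed image under every continuous homomorphism. This happens exactly when $G$ has no non-trivial $k$-character and the Lie algebra of its split unipotent radical has no trivial composition factor. These results settle the case left open by Bader and Leibtag, whose criteria for the closed image property turn out to fail in positive characteristic. Furthermore, $G(k)$ is totally minimal if and only if it is an Eberlein group.

The proofs use an asymptotic commutator argument, reminiscent of the commutator argument that Xi, Dikranjan, Shlossberg and Toller used for the subgroups of $\mathbb Q_p\rtimes\mathbb Q_p^*$.
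\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff group is \emph{minimal} when its topology cannot be replaced by a strictly coarser Hausdorff group topology, and \emph{totally minimal} when all its Hausdorff quotients are minimal (see the survey \cite{DM}). Following \cite{BL}, we call it \emph{sealed} when every continuous homomorphism from it to a Hausdorff group has closed image. The basic obstruction to these properties lies in the center.

\begin{fact}[\cite{St}, see also \cite{DM}]\label{f:center}
The center of a minimal locally compact group is compact.
\end{fact}

For connected real algebraic groups there is no other obstruction to minimality, by results of Omori \cite{Om} and Goto \cite{Go}. Mayer \cite{May} described the totally minimal connected locally compact groups. Bader and Leibtag extended these results to algebraic groups over all local fields of characteristic zero.

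\begin{fact}[{\cite[Theorems A and B]{BL}}]\label{f:BL}
Let $G$ be a connected linear algebraic group over a local field $k$ of characteristic zero, with Levi decomposition $G=L\ltimes R$. Then $G(k)$ is minimal if and only if its center is compact. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $G(k)$ is sealed;
\item $(G/N)(k)$ has compact center for every normal unipotent $k$-subgroup $N$;
\item $L(k)$ has compact center and fixes no non-zero vector of $\Lie(R)$.
\end{enumerate}
\end{fact}

Their proofs use Levi decompositions, the splitness of unipotent groups and complete reducibility, all of which fail in positive characteristic. In \cite[\S1.2]{BL} they leave this case open, and suggest that the restriction on the characteristic may be removable. Some particular families had been treated: the groups $k\rtimes k^*$ by Megrelishvili \cite{Meg}, the semisimple groups by Bader and Gelander \cite{BG}, and the upper triangular subgroup of $\SL_n(k)$, in characteristic other than $2$, by Megrelishvili and Shlossberg \cite{MS}. Our aim is to solve the problem for all connected linear algebraic groups.

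\subsection{Main results}
In Theorems A--D, $k$ is a local field of characteristic $p>0$ and $G$ is a smooth connected affine $k$-group. The minimality criterion carries over unchanged.

\begin{theoremA}
Let $Z$ be the center of $G(k)$. Every Hausdorff group topology on $G(k)$ coarser than the usual one induces the usual topology on $G(k)/Z$. The group $G(k)$ is minimal if and only if $Z$ is compact.
\end{theoremA}

For example, all parabolic subgroups of semisimple groups are minimal, so the restriction on the characteristic in \cite{MS} is not needed. On the other hand, the second half of Fact \ref{f:BL} fails in every positive characteristic.

\begin{example}
Let $t$ be a uniformizer of $k$.

(a) Let $G$ be the subgroup $y^p=x+tx^p$ of $\Ga^2$. If $x$ has valuation at most $-2$, then the valuation of $x+tx^p$ is not divisible by $p$. So $G(k)$ is compact, hence sealed. The coordinate $y$ identifies $\Ga$ with the quotient of $G$ by a finite \'etale unipotent subgroup. Thus (i) does not imply (ii).

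(b) Let $G=\SL_p\ltimes E$, where $E$ is the space of $p\times p$ matrices modulo scalars. As $\SL_p(k)$ is perfect, it fixes no non-zero vector of $E$. Yet the trace gives a continuous homomorphism of $G(k)$ onto $k$. Thus (iii) does not imply (i).
\end{example}

The correct criteria involve the \emph{split unipotent radical} $U$ of $G$, that is, its largest $k$-split unipotent normal subgroup.

\begin{theoremB}
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item every continuous isometric action of $G(k)$ on a metric space has closed orbits;
\item $G(k)$ is totally minimal;
\item $G(k)$ is sealed;
\item every Hausdorff quotient of $G(k)$ has compact center;
\item $(G/N)(k)$ has compact center for every split unipotent normal $k$-subgroup $N$;
\item $G$ has no non-trivial $k$-character, and the $G$-module $\Lie(U)$ has no trivial composition factor.
\end{enumerate}
\end{theoremB}

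The same method gives a vanishing theorem of Howe--Moore type \cite{HM} for the minimal groups.

\begin{theoremC}
Suppose that $G(k)$ is minimal. Let $\pi$ be a unitary representation of $G(k)$ in which no non-compact closed normal subgroup fixes a non-zero vector. Then the matrix coefficients of $\pi$ vanish at infinity.
\end{theoremC}

A locally compact group is \emph{Eberlein} if every weakly almost periodic function on it is a uniform limit of matrix coefficients of unitary representations. Veech \cite{Ve} proved that semisimple Lie groups with finite center are Eberlein. The connection with total minimality is due to Mayer \cite{May} for connected groups, and to Leibtag \cite{Le} for algebraic groups in characteristic zero. We obtain it in the remaining characteristics.

\begin{theoremD}
The group $G(k)$ is Eberlein if and only if it is totally minimal. In this case the matrix coefficients of every irreducible unitary representation $\pi$ vanish at infinity on $G(k)/\ker\pi$.
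\end{theoremD}

Our argument shares its use of commutators with the proof in \cite[Proposition 2.7]{XDST} that the non-abelian subgroups of $\mathbb Q_p\rtimes\mathbb Q_p^*$ are essential in their closures. That proof has two steps. A commutator carries a non-central normal subgroup into the abelian group $\mathbb Q_p$, and a non-trivial closed subgroup of $\mathbb Q_p$ is large because it is a $\mathbb Z_p$-module. We carry out two analogous steps with neighborhoods of the identity in a coarser topology in place of normal subgroups.

The first step is made in \S\ref{s:A}. There we show that commutators with elements far from the center accumulate on a polynomial curve, and we deduce Theorem A. The rescaling involved is the polynomial divergence argument of unipotent dynamics (see \cite{MT}). The second step is harder, since closed additive subgroups of $k^n$ are in general only $\mathbb F_p$-vector spaces. In \S\ref{s:vector} we show that a polynomial curve nevertheless produces an invariant vector group over a subfield $k^q$. Theorem B follows in \S\ref{s:B} by induction along a normal series, as in \cite{BL}. Theorems C and D are proved in \S\ref{s:C} and \S\ref{s:D}, where we use the weakly almost periodic compactification as in \cite{Le}. Two questions are raised in \S\ref{s:Q}.

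\subsection{Notation and terminology}
Throughout, $k$ is a local field of characteristic $p$ with uniformizer $t$. The letter $q$ denotes a power of $p$, so $k^q$ is a local field and $[k:k^q]=q$. A \emph{$k$-group} is a smooth affine algebraic group over $k$. We let $G$ be a connected $k$-group, $R$ its largest connected unipotent normal $k$-subgroup, and $\Gamma=G(k)$. The center of $\Gamma$ is $Z$, the identity is $e$, and $[g,h]=ghg^{-1}h^{-1}$. A set is \emph{bounded} if its closure is compact. A \emph{curve} in $G$ is a $k$-morphism $\gamma:\A^1\to G$ with $\gamma(0)=e$.

We use the following standard results freely.

\begin{fact}\label{f:alg}
\begin{enumerate}
\item If $Y$ is a smooth geometrically connected affine $k$-variety, then every non-empty open subset of $Y(k)$ is Zariski dense. The Weil restriction $\Res_{k/k^q}Y$ is again smooth and geometrically connected \cite[A.5.2, A.5.9]{CGP}.
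\item A homomorphism of $k$-groups has closed image on $k$-points \cite[\S6]{BZ}.
\item A connected unipotent $k$-group has a largest split subgroup. This subgroup is normal and the quotient is \emph{wound}, i.e., has only constant curves. Tori act trivially on wound groups. A commutative split unipotent group killed by $p$ is a vector group \cite[Appendix B]{CGP}. The $k$-points of a wound group form a compact group \cite[VI.1]{Oe}.
\item Split unipotent groups are affine spaces as varieties, and they are stable under quotients and extensions. If $N$ is split unipotent and normal in $G$, then $(G/N)(k)=G(k)/N(k)$ \cite[\S15]{Bo}.
\end{enumerate}
\end{fact}

In particular, $R(k)/U(k)$ is compact, and a unipotent $k$-group generated by curves is split. A $k$-subgroup of $G$ normalized by $\Gamma$ is normal.

\section{Proof of Theorem A}\label{s:A}

\subsection{Length functions}
In this subsection $\Lambda$ is any second countable locally compact group.

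\begin{defi}
A \emph{length function} on $\Lambda$ is a continuous map $\ell:\Lambda\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. We write $W_\delta=\{g:\ell(g)\le\delta\}$, so the zero set $W_0$ is a closed subgroup. We say that $\ell$ is \emph{tame} if $W_\delta\subseteq KW_0$ for some $\delta>0$ and some compact set $K$.
\end{defi}

\begin{lemma}\label{l:top}
Let $\sigma$ be a Hausdorff group topology on $\Lambda$, coarser than the given one.
\begin{enumerate}
\item Some $\sigma$-continuous length function vanishes only at $e$.
\item If some $\sigma$-neighborhood of $e$ is bounded in $\Lambda$, then $\sigma$ is the given topology.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $g\ne e$, the Birkhoff--Kakutani construction gives a $\sigma$-continuous length function $\ell_g\le1$ with $\ell_g(g)>0$. Countably many of the open sets $\{\ell_g>0\}$ cover $\Lambda\setminus\{e\}$. Add the corresponding functions with weights $2^{-n}$.

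(2) The two topologies agree on the compact closure of this neighborhood.
\end{proof}

Applying (1) to a quotient, we see that every closed normal subgroup is the zero set of a length function.

\begin{lemma}\label{l:ext}
Let $A$ be a closed normal subgroup of $\Lambda$, and $\ell$ a length function on $\Lambda$ whose restriction to $A$ is tame. Consider the length function $\bar\ell(gA)=\inf_{a\in A}\ell(ga)$ on $\Lambda/A$.
\begin{enumerate}
\item The zero set of $\bar\ell$ is the image of $W_0$. In particular, this image is closed.
\item If $\bar\ell$ is tame, then $\ell$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_\delta\cap A\subseteq K(W_0\cap A)$, with $K\subseteq A$ compact. Note that multiplication by elements of $W_0$ does not change $\ell$.

(1) Suppose that $\ell(ga_n)\to0$ with $a_n\in A$. For some $m$ and all $n\ge m$ we have $a_m^{-1}a_n\in W_\delta$. So we may take $a_n\in a_mK$, and a limit point $a$ satisfies $\ell(ga)=0$.

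(2) It suffices to show that every sequence with $\ell(g_n)\to0$ has a subsequence which is bounded in $\Lambda/W_0$. By (1) and the tameness of $\bar\ell$, we may multiply the $g_n$ on the right by elements of $W_0$ and pass to a subsequence so that $g_nA$ converges. The limit is a zero of $\bar\ell$, so after one more such multiplication it is $A$. Then $g_n=c_na_n$ with $c_n\to e$ and $a_n\in A$. Hence $\ell(a_n)\to0$, and $a_n\in KW_0$ for large $n$.
\end{proof}

\subsection{Limits of commutators}
The next lemma may be compared with \cite[Lemma 2.3]{XDST}.

\begin{lemma}\label{l:drift}
Let $(g_\alpha)$ be a net in $\Gamma$ tending to infinity in $\Gamma/Z$. After passing to a subnet, and possibly inverting all $g_\alpha$, there is a non-constant curve $\gamma$ in $G$ with the following property. For every $x\in k$ there are $y_\alpha\to e$ in $\Gamma$ such that
\[
\gamma(x)=\lim g_\alpha y_\alpha g_\alpha^{-1}=\lim\,[g_\alpha,y_\alpha].
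\]
In a fixed affine embedding of $G$, the degree of $\gamma$ is bounded independently of the net.
\end{lemma}
\begin{proof}
Embed $G$ in $\SL_n$, so that $\Gamma$ is closed in the matrix algebra $M_n(k)$. Let $y$ be an analytic chart from a neighborhood of $0$ in $k^d$ onto an open subset of $\Gamma$, with $y(0)=1$. The entries of $y-1$ span a finite-dimensional space of convergent power series. Choose a basis $F_1,\dots,F_r$ of this space adapted to the filtration by order of vanishing at $0$. Then the lowest homogeneous parts $P_i$ of the $F_i$ are linearly independent, and have degrees $d_i\ge1$. Write
\[
y(x)=1+\sum_iF_i(x)X_i,\qquad X_i\in M_n(k).
\]
The $X_i$ span the same space $\mathcal S$ as the matrices $y(x)-1$. By Zariski density, $\mathcal S$ is the span of $\Gamma-1$. So conjugation defines a representation $\kappa:G\to\GL(\mathcal S)$ whose kernel in $\Gamma$ is $Z$. By Fact \ref{f:alg}(2), $\kappa$ embeds $\Gamma/Z$ as a closed subgroup. Passing to a subnet and inverting if necessary, we may assume that $\max_i\|g_\alpha X_ig_\alpha^{-1}\|\to\infty$.

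Let $m_\alpha$ be the least integer such that
\[
\max_i\|t^{m_\alpha d_i}g_\alpha X_ig_\alpha^{-1}\|\le1.
\]
Then $m_\alpha\to\infty$, and this maximum is at least $|t|^{\max_i d_i}$. Along a subnet, $t^{m_\alpha d_i}g_\alpha X_ig_\alpha^{-1}\to Y_i$ for all $i$, and some $Y_i$ is non-zero.

Given $x\in k^d$, put $y_\alpha=y(t^{m_\alpha}x)$ for large $\alpha$. Then $y_\alpha\to e$ and $t^{-m_\alpha d_i}F_i(t^{m_\alpha}x)\to P_i(x)$. Hence
\[
g_\alpha y_\alpha g_\alpha^{-1}\longrightarrow1+\sum_iP_i(x)Y_i.
\]
The right-hand side is a polynomial map from $k^d$ to $\Gamma$. It is non-constant because the $P_i$ are linearly independent. Its restriction to a suitable line through $0$ is the required curve.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Let $\sigma$ be a coarser Hausdorff group topology on $\Gamma$, and take $\ell$ as in Lemma \ref{l:top}(1). Suppose that no $W_\delta$ with $\delta>0$ has bounded image in $\Gamma/Z$. Then some sequence $(g_n)$ with $\ell(g_n)\to0$ tends to infinity in $\Gamma/Z$. Since $\ell(gyg^{-1})\le2\ell(g)+\ell(y)$, the function $\ell$ vanishes on the curve given by Lemma \ref{l:drift}. This is a contradiction.

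So some $W_\delta$ has bounded image in $\Gamma/Z$. The center is $\sigma$-closed, so $\sigma$ induces a Hausdorff topology on $\Gamma/Z$, which is the usual one by Lemma \ref{l:top}(2). If $Z$ is compact, then $W_\delta$ is bounded and $\sigma$ itself is the usual topology. The converse is Fact \ref{f:center}. \qed

\section{Length functions on vector groups}\label{s:vector}

Let $E$ be a finite-dimensional $k$-vector space and put $k_0=k^q$. We denote by $\mathcal H$ the group of additive polynomial maps
\[
h:k\to E,\qquad h(x)=\sum_{p^\nu\le q}x^{p^\nu}\varphi_\nu(h),
\]
where $\varphi_\nu(h)\in E$. We make $\mathcal H$ a $k$-vector space by setting $(c\cdot h)(x)=h(cx)$. Thus $\varphi_\nu(c\cdot h)=c^{p^\nu}\varphi_\nu(h)$. As $[k:k^p]$ is finite, $\mathcal H$ has finite dimension. (See \cite{McN} for the use of modules of additive maps in the study of actions on vector groups.)

Let $X$ be a closed additive subgroup of $E$ with a length function $\ell$. A \emph{small family} is a $k$-morphism $\Phi:Y\times\A^1\to E$, with $Y$ smooth, affine and geometrically connected, such that $\Phi(z,0)=0$, $\Phi(Y(k)\times k)\subseteq X$, and for some $z_0\in Y(k)$,
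\[
\sup_{x\in k}\ell(\Phi(z,x))\to0\quad\text{as }z\to z_0.
\]
Its \emph{degree} is its degree in $x$. If the degree is at most $q$, there are unique $h_{z,i}\in\mathcal H$ with
\[
\Phi(z,x)=\sum_{i\in I}h_{z,i}(x^i),\qquad I=\{i: 1\le i\le q,\ p\nmid i\}.
\]

\begin{lemma}\label{l:family}
For a small family of degree at most $q$, we have $h_{z,i}(k)\subseteq W_0$ for all $z\in Y(k)$ and $i\in I$.
\end{lemma}
\begin{proof}
Let $r=|I|$. The map $(x_1,\dots,x_r)\mapsto(\sum_jx_j^i)_{i\in I}$ has Jacobian $\det(ix_j^{i-1})$, which is a non-zero polynomial. So the differences of its values cover a neighborhood of $0$ in $k^I$. The set of these differences is stable under $(a_i)\mapsto(c^ia_i)$ for $c\in k^*$, so it is all of $k^I$. Therefore each $h_{z,i}(x)$ is a sum of $2r$ elements of the form $\pm\Phi(z,x')$. It follows that $h_{z,i}(k)\subseteq X$, and that
\begin{equation}\label{e:small}
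\sup_{x\in k}\ell(h_{z,i}(x))\to0\quad\text{as }z\to z_0.
\end{equation}

Let $\Omega$ be a neighborhood of $z_0$ in $Y(k)$, and let $M_\Omega\subseteq\mathcal H$ be the span of the $h_{z,i}$ with $z\in\Omega$ and $i\in I$. We claim that $h_{z,i}\in M_\Omega$ for every $z\in Y(k)$. Let $\theta$ be a linear functional on $\mathcal H$ vanishing on $M_\Omega$. We can write $\theta=\sum_\nu\theta_\nu\circ\varphi_\nu$, where $\theta_\nu:E\to k$ is additive and $\theta_\nu(c^{p^\nu}v)=c\,\theta_\nu(v)$. Then
\[
\theta_\nu(bv)^q=b^{q/p^\nu}\theta_\nu(v)^q\qquad(b\in k_0).
\]
So $v\mapsto\theta_\nu(v)^q$ is a polynomial function on the $k_0$-space $E$. Hence $z\mapsto\theta(h_{z,i})^q$ is a regular function on $\Res_{k/k_0}Y$. It vanishes on $\Omega$, so it vanishes everywhere by Fact \ref{f:alg}(1). This proves the claim.

Thus each $h_{z,i}(x)$ is a sum of at most $\dim\mathcal H$ values of maps $h_{z',i'}$ with $z'\in\Omega$. Shrinking $\Omega$ and using (\ref{e:small}), we get $\ell(h_{z,i}(x))=0$.
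\end{proof}

From now on $E$ is a representation of $G$ and $X$ is $\Gamma$-invariant. We call $\ell$ \emph{almost invariant} if $\sup_{v\in X}|\ell(gv)-\ell(v)|\to0$ as $g\to e$.

We need a remark on restriction of scalars. Let $k_0\subseteq k_1\subseteq k$ be fields, and let $M$ be a finite-dimensional simple $k_1[\Gamma]$-module. Then $M$ is the sum of the scalar multiples of any simple $k_0[\Gamma]$-submodule. So it is semisimple and isotypic over $k_0[\Gamma]$. Since $k_1/k_0$ is purely inseparable, each $g\in\Gamma$ has the same set of eigenvalues on the $k_1$-space $M$ as on any non-zero $k_0[\Gamma]$-submodule.

\begin{prop}\label{p:vector}
Suppose that $\ell$ is almost invariant, that the group of $\Gamma$-fixed points of $X$ is compact, and that there is a non-zero small family of degree at most $q$. Then $W_0$ contains $N(k_0)$ for some non-trivial $\Gamma$-invariant $k_0$-subgroup $N$ of $\Res_{k/k_0}E$ which is a vector group. If $E$ is irreducible, then $N(k_0)$ can be chosen to be a $k_0$-subspace.
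\end{prop}
\begin{proof}
If $\Phi$ is the given family, then $g\Phi(z,x)$ is a small family parametrized by $G\times Y$. By Lemma \ref{l:family}, there is $0\ne h\in\mathcal H$ with $gh(k)\subseteq W_0$ for all $g\in\Gamma$. Let $M$ be a simple submodule of the $k[\Gamma]$-module generated by $h$. Then
\[
B=\{h'(1):h'\in M\}=\Big\{\sum_\nu\varphi_\nu(h'):h'\in M\Big\}
\]
is a $\Gamma$-invariant subgroup of $W_0$. It contains $h'(k)$ for all $h'\in M$, so it is unbounded. Hence $\Gamma$ acts non-trivially on $M$.

Each $\varphi_\nu$ is equivariant, so on $M$ it is either zero or injective. In the second case $\varphi_\nu(M)$ is a simple $k^{p^\nu}[\Gamma]$-module, hence an isotypic $k_0[\Gamma]$-module. If $\Delta(g)$ is the set of eigenvalues of $g$ on $M$, then its eigenvalues on $\varphi_\nu(M)$ are the $p^\nu$-th powers of the elements of $\Delta(g)$.

We claim that the non-zero modules $\varphi_\nu(M)$ have pairwise different types. Otherwise, a fixed positive power of the Frobenius map permutes every $\Delta(g)$, so all these sets lie in one finite field. The characteristic polynomial of $g$ on a non-zero $k_0$-space $\varphi_\nu(M)$ then takes finitely many values. As $\Res_{k/k_0}G$ is connected, it is constant. So $\Gamma$ acts on $M$ by unipotent maps, and $M$ is trivial by Kolchin's theorem. This contradiction proves the claim.

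Consequently, the sum of the $\varphi_\nu(M)$ is direct. Let $\nu_0$ be the least index with $\varphi_{\nu_0}(M)\ne0$. Then $B$ is the graph, over the $k_0$-space $\varphi_{\nu_0}(M)$, of the maps $\varphi_\nu\varphi_{\nu_0}^{-1}$ with $\nu>\nu_0$. These maps are additive and homogeneous of degree $p^{\nu-\nu_0}$ over $k_0$, hence polynomial. Their graph defines the required vector group $N$. If $E$ is irreducible, it is isotypic over $k_0[\Gamma]$, so $B=\varphi_{\nu_0}(M)$.
\end{proof}

\begin{prop}\label{p:irred}
Let $E$ be a non-trivial irreducible representation of $G$. There is a subfield $k_0=k^q$ with the following property. Let $X$ be a closed $\Gamma$-invariant subgroup of $E$, let $\ell$ be an almost invariant length function on $X$, and let $E_0$ be the largest $\Gamma$-invariant $k_0$-subspace contained in $W_0$. Then $W_\delta/E_0$ is compact for some $\delta>0$. In particular, $\ell$ is tame.
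\end{prop}
\begin{proof}
Choose $q$ at least as large as the degree bound of Lemma \ref{l:drift} for $G\ltimes E$, using linear coordinates on $E$. By semisimplicity, $E=E_0\oplus E_1$ for some $k_0[\Gamma]$-module $E_1$, and $W_\delta=E_0+(W_\delta\cap E_1)$. Replacing $X$ by $X\cap E_1$, we may assume that $E_0=0$.

Suppose that there are $v_n\to\infty$ in $X$ with $\ell(v_n)\to0$. As $\Gamma$ fixes no non-zero vector, the center of $\Gamma\ltimes E$ lies in $\Gamma$. So Lemma \ref{l:drift} applies to $(v_n)$. It gives a non-constant curve $\gamma$ whose values are limits of elements $\pm(v_\alpha-g_\alpha v_\alpha)$ with $g_\alpha\to e$. Since $\ell$ is almost invariant, $\gamma(k)\subseteq W_0$. Thus $\gamma$ is a small family, parametrized by a point. Now Proposition \ref{p:vector} contradicts $E_0=0$.
\end{proof}

\section{Proof of Theorem B}\label{s:B}

\subsection{The split unipotent radical}

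\begin{lemma}\label{l:chief}
Let $V$ be minimal among the non-trivial split unipotent normal $k$-subgroups of $G$, and suppose that $V$ is not central. Then:
\begin{enumerate}
\item $\Lie(V)$ has no trivial composition factor;
\item there is an equivariant homomorphism from $V$ to a non-trivial irreducible representation of $G$ whose kernel in $V(k)$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
The derived group of $V$ is generated by curves, so it is split, and hence trivial by minimality. Likewise the image of the $p$-th power map is trivial. So $V$ is a vector group.

Give $\Hom(\Ga,V)$ the scalar multiplication $(c\cdot h)(x)=h(cx)$. Every $\Gamma$-orbit in it has bounded degree, so it contains a finite-dimensional simple $k[\Gamma]$-module $M$. The map $h\mapsto h(1)$ is a $\Gamma$-equivariant homomorphism of algebraic groups from the vector space $M$ to $V$; in a basis $(h_j)$ of $M$ it is $(c_j)\mapsto\sum_j h_j(c_j)$. Its image is split, non-trivial and normal, so it equals $V$. In particular, $M$ is a non-trivial module.

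It follows that $\Hom(V,\Ga)$, with its usual scalar multiplication, embeds in the $k[\Gamma]$-module $\Hom(M,\Ga)$. The latter is the direct sum of the Frobenius twists of $M^*$. As $M^*$ is simple and non-trivial, some element of $k[\Gamma]$ acts as $1$ on $M^*$ and as $0$ on the trivial module. Raising its coefficients to the power $p^\nu$ gives such an element for the $\nu$-th twist. So $\Hom(V,\Ga)$ has no trivial subquotient. This gives (1), because differentiation maps $\Hom(V,\Ga)$ onto $\Lie(V)^*$.

For (2), let $E$ be the dual of a simple $G$-submodule of $\Hom(V,\Ga)\subseteq k[V]$. Then $E$ is non-trivial, and evaluation is a non-zero equivariant homomorphism $V\to E$. The Zariski closure of its kernel in $V(k)$ is a proper $k$-subgroup of $V$, normal in $G$. By minimality its identity component is wound, so this kernel is compact.
\end{proof}

\subsection{The pseudo-reductive quotient}
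For a $k$-cocharacter $\mu$ of a connected $k$-group $H$, let $U_H(\mu)$ be the subgroup contracted by $\mu$, and $Z_H(\mu)$ the centralizer of $\mu$. We write $H^\mu$ for the subgroup generated by $U_H(\mu)(k)$ and $U_H(-\mu)(k)$.

\begin{fact}[{\cite[2.1.8--2.1.10]{CGP}}]\label{f:cell}
The groups $U_H(\pm\mu)$ are split unipotent, and multiplication $U_H(-\mu)\times Z_H(\mu)\times U_H(\mu)\to H$ is an open immersion. A surjective homomorphism $f:H\to H_1$ of $k$-groups maps $U_H(\mu)$ onto $U_{H_1}(f\mu)$.
\end{fact}

The subgroup $H^\mu Z_H(\mu)(k)$ is therefore open and dense, so it equals $H(k)$. Hence $H^\mu$ is normal in $H(k)$. It is unbounded unless $\mu$ is central. Suppose that $\ker f$ is central, or is a connected unipotent $k$-group. Then the kernel of $f$ on $U_H(\pm\mu)$ is trivial or split, so $f(H^\mu)=H_1^{f\mu}$.

The group $P=G/R$ is pseudo-reductive, and $\Gamma/R(k)$ is an open subgroup of $P(k)$. Let $P'$ be the derived group of $P$, and $S$ a maximal split torus of $P$.

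\begin{fact}\label{f:pr}
\begin{enumerate}
\item Every maximal $k$-torus of $P$ is an almost direct product of a central torus and a maximal torus of $P'$ \cite[1.2.5]{CGP}.
\item There are connected $k$-groups $P_i$ and a surjection $j:\prod_iP_i\to P'$ with central kernel, such that each $P_i(k)$ is topologically isomorphic to the group of rational points of an absolutely simple simply connected group over a local field \cite[Theorems 2.3.6 and 2.3.8]{Con}. Every maximal $k$-torus of $P'$ is the image of a $k$-torus under $j$ \cite[2.2.12]{CGP}.
\item The group $Z_P(S)(k)/S(k)$ is compact (see \cite[\S3]{Sol} and \cite[A.5.7]{Con}).
\end{enumerate}
\end{fact}

We call a group \emph{of simple type} if it is the group of rational points of an isotropic absolutely simple simply connected group over a local field, or a quotient of such a group by a finite central subgroup.

\begin{fact}\label{f:simple}
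Let $L$ be of simple type.
\begin{enumerate}
\item Every proper normal subgroup of $L$ is finite and central \cite[I.1.5.6, I.2.3.1]{Mar}.
\item Every continuous isometric action of $L$ without fixed points is proper \cite{BG}. Hence a length function on $L$ either vanishes or has a compact set $W_\delta$ with $\delta>0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l:top-part}
Suppose that $G$ has no non-trivial $k$-character. Then there are groups $L_1,\dots,L_s$ of simple type and a proper homomorphism $j:L_1\times\dots\times L_s\to\Gamma/R(k)$ with finite central kernel and cocompact image, such that every $j(L_i)$ is normal.
\end{lemma}
\begin{proof}
A non-trivial central split torus of $P$ would give a non-trivial character, namely the determinant on a suitable weight space of a faithful representation. So Fact \ref{f:pr} gives $S\subseteq P'$ and $S=j(\widetilde S)$ for a split torus $\widetilde S$. Let $P_1,\dots,P_s$ be the factors to which $\widetilde S$ projects non-trivially. Put $L_i=P_i(k)$ and $L=L_1\times\dots\times L_s$. Choose a cocharacter $\mu=(\mu_i)$ of $\widetilde S$ with $Z_P(j\mu)=Z_P(S)$ and $\mu_i\ne0$ for all $i\le s$.

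Each $L_i$ is non-compact, so it is of simple type. Its center is finite, so $\mu_i$ is not central and $L_i=P_i^{\mu_i}$. As $P/P'$ is commutative, the contracted subgroups of $P$ lie in $P'$. Hence $j(L_i)=P^{j\mu_i}$ and $j(L)=P^{j\mu}$. These groups are normal in $P(k)$. They lie in $\Gamma/R(k)$, because cocharacters of $P$ lift to $G$. On $k$-points $j$ has finite central kernel, so it is proper by Fact \ref{f:alg}(2).

Finally, $j(L)$ contains $j(\widetilde S(k))$, which is cocompact in $S(k)$ and so in $Z_P(S)(k)$. Since $P(k)=j(L)Z_P(S)(k)$, the group $j(L)$ is cocompact.
\end{proof}

\subsection{The general case}
Fix a maximal chain $\{e\}=U_0\subset\dots\subset U_r=U$ of split normal $k$-subgroups of $G$. By Lemma \ref{l:chief}(1), the module $\Lie(U)$ has no trivial composition factor if and only if no $U_i/U_{i-1}$ is central in $G/U_{i-1}$.

\begin{prop}\label{p:series}
Suppose that $G$ satisfies condition (f) of Theorem B. Then $\Gamma$ has a finite series of closed normal subgroups in which every factor is compact, or of simple type, or equivariantly isomorphic to a closed invariant subgroup of a non-trivial irreducible representation of $G$. Every length function on $\Gamma$ is tame on every term of such a series.
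\end{prop}
\begin{proof}
Between $U_{i-1}(k)$ and $U_i(k)$ insert the preimage of the compact kernel given by Lemma \ref{l:chief}(2) for $G/U_{i-1}$. The upper factor is of the third kind by Fact \ref{f:alg}(2). Continue from $U(k)$ with $R(k)$, then with the preimages of the groups $j(L_1\times\dots\times L_i)$, and finally with $\Gamma$.

A length function $\ell$ on $\Gamma$ induces one on each factor. Conjugation by $g$ changes the induced function by at most $2\ell(g)$. So all the induced functions are tame, by compactness, by Fact \ref{f:simple}(2) or by Proposition \ref{p:irred}. Now apply Lemma \ref{l:ext}(2) inductively.
\end{proof}

\noindent{\bf Proof of Theorem B.}
(a) $\Rightarrow$ (b): Let $\sigma$ be a coarser Hausdorff group topology on a Hausdorff quotient $\Lambda$ of $\Gamma$. Take $\ell$ as in Lemma \ref{l:top}(1) and put $d(g,h)=\ell(g^{-1}h)$. Then $\Gamma$ acts continuously by isometries on the completion of $(\Lambda,d)$, with $\Lambda$ as a dense orbit. By (a), $d$ is complete. By Baire's theorem, some compact subset of $\Lambda$ contains a $d$-ball. So Lemma \ref{l:top}(2) applies.

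(b) $\Rightarrow$ (c): Every continuous homomorphic image of $\Gamma$ is locally compact, hence closed.

(c) $\Rightarrow$ (d): Suppose that a quotient $\Lambda$ has non-compact center $A$, and let $b:A\to bA$ be the Bohr compactification. The map $b$ is injective, so it is not surjective, by the open mapping theorem. Then $\Lambda$ has proper dense image in $(bA\times\Lambda)/\{(b(a),a^{-1}):a\in A\}$.

(d) $\Rightarrow$ (e): Use Fact \ref{f:alg}(4).

(e) $\Rightarrow$ (f): Clearly no $U_i/U_{i-1}$ is central in $G/U_{i-1}$. Suppose that $G$ has a non-trivial $k$-character. Then so does $P$, and by Fact \ref{f:pr}(1) it has a non-trivial central split torus. Tori act trivially on the wound group $R/U$. So the preimage of this torus in $G/U$ is a direct product $T\times R/U$, with $T$ a split torus. The torus $T$ is normal in the connected group $G/U$, hence central. This contradicts (e).

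(f) $\Rightarrow$ (a): For a point $x$ of the metric space, the length function $\ell(g)=d(gx,x)$ is tame by Proposition \ref{p:series}, say $W_\delta\subseteq KW_0$. If $g_nx$ converges, then for some $m$ and all $n\ge m$ the point $g_nx$ lies in the compact set $g_mKx$. So the limit belongs to $\Gamma x$. \qed

\section{Proof of Theorem C}\label{s:C}

In this section $Z$ is compact. We first prove a form of Mautner's phenomenon for a length function $\ell$ on $\Gamma$.

\begin{lemma}\label{l:unip}
Suppose that $W_\delta\cap U(k)$ is unbounded for every $\delta>0$. Then $W_0$ contains $N(k_0)$ for some $k_0=k^q$ and some non-trivial split unipotent normal $k_0$-subgroup $N$ of $\Res_{k/k_0}G$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:drift} to a sequence $g_n\to\infty$ in $U(k)$ with $\ell(g_n)\to0$. We get a non-constant curve $\gamma$ with $\gamma(k)\subseteq W_0\cap U(k)$. We use commutators to move it into an abelian subgroup. Define $\Phi_m:U^m\times\A^1\to U$ by
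\[
\Phi_0=\gamma,\qquad\Phi_m(u_1,\dots,u_m,x)=[u_m,\Phi_{m-1}(u_1,\dots,u_{m-1},x)].
\]
As $U$ is nilpotent, there is a last non-trivial $\Phi_m$, and its values are central in $U$. Let $\Phi$ be the last non-trivial map among $\Phi_m,\Phi_m^p,\Phi_m^{p^2},\dots$. Then $\Phi(u,0)=e$, and $\sup_x\ell(\Phi(u,x))\to0$ as $u\to(e,\dots,e)$.

The $\Gamma$-conjugates of the values of $\Phi$ generate a normal $k$-subgroup $V$ which is commutative, split and killed by $p$. So $V$ is a vector group. It embeds equivariantly as a closed subgroup of a representation $E$, namely the dual of a finite-dimensional $G$-submodule of $\Hom(V,\Ga)$ containing the coordinates. Proposition \ref{p:vector}, applied to $X=V(k)$ and $\Phi$, gives a vector group $N$ with $N(k_0)\subseteq W_0\cap V(k)$. By Zariski density, $N$ lies in $\Res_{k/k_0}V$ and is normal in $\Res_{k/k_0}G$.
\end{proof}

\begin{prop}\label{p:mautner}
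If $\ell$ vanishes on a non-constant curve, then it vanishes on a non-compact closed normal subgroup of $\Gamma$.
\end{prop}
\begin{proof}
By Lemma \ref{l:unip}, we may assume that $W_\delta\cap U(k)$ is compact for some $\delta>0$. Let $G_1$ be the normal $k$-subgroup generated by the $\Gamma$-conjugates of the curve. It is connected, and it has no non-trivial $k$-character, since characters are constant on curves. Its split unipotent radical lies in $U$; let $A_0$ be the group of $k$-points of this radical. Lemma \ref{l:top-part} gives a normal series $A_0\subseteq\dots\subseteq A_n=G_1(k)$ whose factors are compact or of simple type. By Lemma \ref{l:ext}(2), $\ell$ is tame on every $A_i$.

The group $W_0\cap A_0$ is compact and $W_0\cap A_n$ is not. Let $i$ be the first index for which $W_0\cap A_i$ is non-compact. By Lemma \ref{l:ext}(1), the image of this group in $A_i/A_{i-1}$ is the zero set of a length function. It is non-compact by the open mapping theorem. So the factor is of simple type, and $W_0\cap A_i$ maps onto it by Fact \ref{f:simple}(2). In particular, $W_0$ contains an element $d$ generating an unbounded subgroup.

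Replacing $d$ by a power, we may assume that it is semisimple and lies in a $k$-torus $T$. After taking a further power, $d=\mu(t)c$, where $\mu$ is a non-trivial $k$-cocharacter of $T$ and $c$ lies in the maximal compact subgroup of $T(k)$. For $u\in U_G(\pm\mu)(k)$ we have $\ell(u)=\ell(d^{\pm m}ud^{\mp m})\to0$ as $m\to\infty$. So $W_0$ contains the normal subgroup $G^\mu$. As $Z$ is compact, $\mu$ is not central, and $G^\mu$ is unbounded.
\end{proof}

We recall some properties of the algebra $\mathrm{WAP}(\Lambda)$ of weakly almost periodic functions on a locally compact group $\Lambda$ (see \cite{BJM}). Its spectrum $\Lambda^w$ is a compact semigroup with separately continuous multiplication, containing $\Lambda$ as a dense open subset. Inversion and all unitary representations extend to $\Lambda^w$. Functions in $\mathrm{WAP}(\Lambda)$ are left and right uniformly continuous, so both translation actions of $\Lambda$ on $\Lambda^w$ are jointly continuous.

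Let $N$ be a closed normal subgroup. Averaging over cosets with the invariant mean of $\mathrm{WAP}(N)$ gives a contractive projection $\mathsf P_N$ of $\mathrm{WAP}(\Lambda)$ onto $\mathrm{WAP}(\Lambda/N)$. It takes matrix coefficients to matrix coefficients. By the Ryll-Nardzewski theorem, $\mathsf P_Nf$ lies in the closed convex hull of the left $N$-translates of $f$, and also in that of the right ones. Thus, for $s\in\Lambda^w$,
\begin{equation}\label{e:wap}
Ns=\{s\}\iff f(s)=\mathsf P_Nf(s)\text{ for all }f\iff sN=\{s\}.
\end{equation}
In this case we say that $N$ \emph{fixes} $s$. By (\ref{e:wap}), the natural map $\Lambda^w\to(\Lambda/N)^w$ is injective on the points fixed by $N$.

\begin{prop}\label{p:boundary}
Let $C$ be a closed normal subgroup of $\Gamma$, and let $s\in\Gamma^w\setminus\Gamma$ lie in the closure of $C$. Then $s$ is fixed by a non-compact closed normal subgroup of $\Gamma$ contained in $C$.
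\end{prop}
\begin{proof}
Take a net $g_\alpha\to s$ in $C$. It tends to infinity, so Lemma \ref{l:drift} applies. By (\ref{e:wap}), inverting the net does not affect the assertion. We obtain a non-constant curve $\gamma$ with $\gamma(k)\subseteq C$ and
\[
\gamma(x)s=\lim(g_\alpha y_\alpha g_\alpha^{-1})g_\alpha=\lim g_\alpha y_\alpha=s.
\]
For $f\in\mathrm{WAP}(\Gamma)$, the function $a\mapsto f(as)$ is weakly almost periodic, hence uniformly continuous. So $\ell_f(g)=\sup_{a\in\Gamma}|f(ags)-f(as)|$ is a bounded length function. The common zero set of the $\ell_f$ is $\{g:gs=s\}$, and countably many $f$ suffice to define it. Take a weighted sum of these, and add a length function with zero set $C$. The result has zero set $\{g\in C:gs=s\}$. Now apply Proposition \ref{p:mautner}.
\end{proof}

\noindent{\bf Proof of Theorem C.}
The center is compact by Fact \ref{f:center}. If some matrix coefficient does not vanish at infinity, then $\pi(s)\ne0$ for some $s\in\Gamma^w\setminus\Gamma$. By Proposition \ref{p:boundary}, a non-compact closed normal subgroup fixes every vector in the range of $\pi(s)$. This contradicts the hypothesis. \qed

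\section{Proof of Theorem D}\label{s:D}

We need the conclusion of Proposition \ref{p:boundary} for all quotients of a totally minimal group $\Gamma$, although these quotients need not be algebraic.

\begin{lemma}\label{l:chain}
If $\Gamma$ is totally minimal, then it has no infinite chain $N_1\subset N_2\subset\cdots$ of closed normal subgroups with all $N_{m+1}/N_m$ non-compact.
\end{lemma}
\begin{proof}
By Theorem B, $\Gamma$ has a series $(A_i)$ as in Proposition \ref{p:series}. For a closed normal subgroup $N$, let $N^{(i)}$ be the image of $N\cap A_i$ in $A_i/A_{i-1}$. It is closed, by Lemma \ref{l:ext}(1) applied to a length function with zero set $N$.

In a factor of simple type, $N^{(i)}$ is either finite or the whole factor; put $r_i(N)=0$ or $1$ accordingly. In a factor contained in an irreducible representation, let $k_0$ be as in Proposition \ref{p:irred}, and let $r_i(N)$ be the dimension of the largest invariant $k_0$-subspace of $N^{(i)}$. That proposition, with $\ell=0$, shows that this subspace is cocompact in $N^{(i)}$. In a compact factor put $r_i(N)=0$.

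The sum $\sum_ir_i(N)$ is bounded and increases with $N$. If it has the same value at $N\subseteq N'$, then each $N^{(i)}$ is cocompact in $(N')^{(i)}$. By induction along the series, $N'/N$ is then compact.
\end{proof}

\begin{prop}\label{p:quot}
Let $\Gamma$ be totally minimal and let $\Lambda=\Gamma/N$ be a Hausdorff quotient. Then every point of $\Lambda^w\setminus\Lambda$ is fixed by a non-compact closed normal subgroup of $\Lambda$.
\end{prop}
\begin{proof}
Let $\ell$ be a length function with zero set $N$. If $N\cap U(k)$ is non-compact, then Lemma \ref{l:unip} gives a non-trivial split unipotent normal subgroup $N_1$ of $\Res_{k/k_0}G$ with $N_1(k_0)\subseteq N$. The totally minimal group $\Gamma/N_1(k_0)$ is the group of $k_0$-points of the connected group $(\Res_{k/k_0}G)/N_1$, so we may replace $\Gamma$ by it. By Lemma \ref{l:chain}, this can be done only finitely many times. Hence we may assume that $N\cap U(k)$ is compact. Then $N\cap R(k)$ is also compact, since its image in the compact group $R(k)/U(k)$ is closed by Lemma \ref{l:ext}(1).

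Let $\bar N$ be the image of $N$ in $\Gamma/R(k)$. Number the groups in Lemma \ref{l:top-part} so that $j(L_i)\subseteq\bar N$ exactly for $i>m$. Let $C$ be the preimage in $\Gamma$ of $j(L_1\times\dots\times L_m)$. Then $\Gamma=KCN$ for some compact set $K$.

The preimage of $\bar N$ in $L_1\times\dots\times L_m$ is a normal subgroup containing no factor. Taking commutators with the factors and using Fact \ref{f:simple}(1), we see that it is central, hence finite. So $N\cap C$ is compact. By Proposition \ref{p:series}, $\ell$ is tame on $C$, so some $W_\delta\cap C$ with $\delta>0$ is compact. Therefore the homomorphism $C\to\Lambda$ is proper.

Every point of $\Lambda^w\setminus\Lambda$ is the image of some $gs$, where $g\in K$ and $s\in\Gamma^w\setminus\Gamma$ lies in the closure of $C$. The normal subgroup given by Proposition \ref{p:boundary} fixes $gs$. Its image in $\Lambda$ is closed and non-compact, by properness.
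\end{proof}

\noindent{\bf Proof of Theorem D.}
Suppose that $\Gamma$ is totally minimal. The last assertion follows from Proposition \ref{p:quot} for $N=\ker\pi$, as in the proof of Theorem C. Indeed, in a faithful irreducible representation a non-trivial normal subgroup fixes no non-zero vector.

To prove that $\Gamma$ is Eberlein it suffices, by the Stone--Weierstrass theorem, to show that matrix coefficients separate the points of $\Gamma^w$. For $s\in\Gamma^w$, let $N_s$ be the largest closed normal subgroup fixing $s$, and let $\bar s$ be the image of $s$ in $(\Gamma/N_s)^w$. By the injectivity noted after (\ref{e:wap}), no non-trivial normal subgroup of $\Gamma/N_s$ fixes $\bar s$. So $\bar s\in\Gamma/N_s$ by Proposition \ref{p:quot}.

Suppose that all matrix coefficients agree at $s$ and $s'$. Every function in $C_0(\Gamma/N_s)$ is a uniform limit of matrix coefficients, so $s'$ also maps to $\bar s$. Then $N_{s'}$ fixes this element of $\Gamma/N_s$, which gives $N_{s'}\subseteq N_s$. By symmetry $N_{s'}=N_s$, and the same injectivity gives $s=s'$.

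Conversely, suppose that $\Gamma$ is Eberlein. Applying $\mathsf P_N$, we see that every Hausdorff quotient $\Gamma/N$ is Eberlein. Every weakly almost periodic function on a closed central subgroup of a locally compact group extends to such a function on the group \cite{CR}. So the center of $\Gamma/N$ is Eberlein. A locally compact abelian Eberlein group is compact \cite{Ru,Ra}. Thus condition (d) of Theorem B holds. \qed

\section{Open questions and concluding remarks}\label{s:Q}

The proof of Theorem A does not use the characteristic or the structure theory of algebraic groups. So it also gives a short proof of the $p$-adic case of \cite[Theorem A]{BL}. It does use an analytic chart, and closed linear groups in positive characteristic need not have one.

\begin{question}
Which closed subgroups of $\GL_n(k)$ are minimal?
\end{question}

In characteristic zero, Leibtag \cite{Le} proved that $s\,G(k)=G(k)\,s$ for every $s\in G(k)^w$, without any assumption on the center. Our arguments in \S\ref{s:C} and \S\ref{s:D} need compact centers.

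\begin{question}
Does this equality hold for every connected $k$-group in positive characteristic?
\end{question}

\begin{thebibliography}{XDST}
\bibitem[BG]{BG} U. Bader, T. Gelander, \emph{Equicontinuous actions of semisimple groups}, Groups Geom. Dyn. 11 (2017).
\bibitem[BL]{BL} U. Bader, E. Leibtag, \emph{Homomorphic images of algebraic groups}, arXiv:2212.03055.
\bibitem[BJM]{BJM} J. Berglund, H. Junghenn, P. Milnes, \emph{Analysis on Semigroups}, Wiley, 1989.
\bibitem[BZ]{BZ} I. N. Bernstein, A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field}, Uspekhi Mat. Nauk 31 (1976).
\bibitem[Bo]{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem[Con]{Con} B. Conrad, \emph{Finiteness theorems for algebraic groups over function fields}, Compos. Math. 148 (2012).
\bibitem[CGP]{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge Univ. Press, 2015.
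\bibitem[CR]{CR} M. Cowling, P. Rodway, \emph{Restrictions of certain function spaces to closed subgroups of locally compact groups}, Pacific J. Math. 80 (1979).
\bibitem[DM]{DM} D. Dikranjan, M. Megrelishvili, \emph{Minimality conditions in topological groups}, in: Recent Progress in General Topology III, Atlantis Press, 2014.
\bibitem[Go]{Go} M. Goto, \emph{Absolutely closed Lie groups}, Math. Ann. 204 (1973).
\bibitem[HM]{HM} R. Howe, C. C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).
\bibitem[Le]{Le} E. Leibtag, \emph{Semi-group compactifications of algebraic groups}, arXiv:2404.09878.
\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem[MT]{MT} G. A. Margulis, G. M. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. 116 (1994).
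\bibitem[May]{May} M. Mayer, \emph{Asymptotics of matrix coefficients and closures of Fourier--Stieltjes algebras}, J. Funct. Anal. 143 (1997).
\bibitem[McN]{McN} G. McNinch, \emph{Linearity for actions on vector groups}, J. Algebra 397 (2014).
\bibitem[Meg]{Meg} M. Megrelishvili, \emph{$G$-minimal topological groups}, in: Abelian Groups, Module Theory, and Topology, Dekker, 1998.
\bibitem[MS]{MS} M. Megrelishvili, M. Shlossberg, \emph{Minimality of topological matrix groups and Fermat primes}, arXiv:1912.12088.
\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984).
\bibitem[Om]{Om} H. Omori, \emph{Homomorphic images of Lie groups}, J. Math. Soc. Japan 18 (1966).
\bibitem[Ra]{Ra} D. E. Ramirez, \emph{Weakly almost periodic functions and Fourier--Stieltjes transforms}, Proc. Amer. Math. Soc. 19 (1968).
\bibitem[Ru]{Ru} W. Rudin, \emph{Weak almost periodic functions and Fourier--Stieltjes transforms}, Duke Math. J. 26 (1959).
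\bibitem[Sol]{Sol} M. Solleveld, \emph{Pseudo-reductive and quasi-reductive groups over non-archimedean local fields}, J. Algebra 510 (2018).
\bibitem[St]{St} R. M. Stephenson, Jr., \emph{Minimal topological groups}, Math. Ann. 192 (1971).
\bibitem[Ve]{Ve} W. A. Veech, \emph{Weakly almost periodic functions on semisimple Lie groups}, Monatsh. Math. 88 (1979).
\bibitem[XDST]{XDST} W. Xi, D. Dikranjan, M. Shlossberg, D. Toller, \emph{Hereditarily minimal topological groups}, arXiv:1803.08033.
\end{thebibliography}

\end{document}
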